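\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\hs}[1]{\left\Vert#1\right\Vert_{\mathrm{HS}}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\phi}{\varphi}
\allowdisplaybreaks[1]

\title{A Girsanov theorem for the free Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
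Let $\tau$ be the trace on the $C^\ast$-algebra of a free Brownian motion, and let $\phi$ be any second state. We show that with respect to $\phi$, the process is a free Brownian motion plus an adapted, square-integrable, Hilbert--Schmidt drift if and only if the relative entropy $D(\tau \Vert \phi)$ is finite. The drift is unique, and its energy equals the entropy. Conversely, for an arbitrary drift of this kind we find an exact formula for the entropy of the perturbed process, and determine when its state is faithful on the $C^\ast$-algebra it generates. Two-state free Brownian motions correspond to constant drifts of rank one.
\end{abstract}

\maketitle

\section{Introduction}

Girsanov's theorem says that after an absolutely continuous change of measure, a Brownian motion becomes a Brownian motion with a drift. F{\"o}llmer \cite{Fol} showed that the energy of this drift is the relative entropy of the two measures; see also \cite{Leo}. Much of the rest of stochastic calculus has a counterpart in Voiculescu's free probability \cite{VDN}. Biane and Speicher \cite{BS} proved the It{\^o} and Clark--Ocone formulas for the free Brownian motion, and a version of L{\'e}vy's characterization appears in \cite{BCG}.

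For the change of measure there is an obstruction. The free Brownian motion generates a factor $\mc{M}$, which has only one normal trace $\tau$. So no process generating $\mc{M}$ can be a free Brownian motion with respect to a different normal state. Bion-Nadal \cite{BN} obtained a substitute: for drifts free from the Brownian motion, the shifted process is a free Brownian motion for a new trace, and the two traces are equivalent in an asymptotic sense. This leaves the question of what an actual change of state does to the process.

One family of examples comes from the two-state free probability of Bo{\.z}ejko, Leinert and Speicher \cite{BLS}. Building on work of Ricard \cite{Ric}, Anshelevich \cite{Ans} found all two-state free Brownian motions with a faithful normal state. They depend on one parameter $\alpha$, they are obtained from the free Brownian motion by a translation and a non-tracial change of state, and they exist only up to time $1/\alpha^2$. In his Fock space model, the translated process differs from the standard free Brownian motion by $-\alpha t$ times the projection onto the vacuum. Our starting point is to regard this operator of rank one as a drift.

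In this paper we prove a Girsanov theorem in which the drift is a Hilbert--Schmidt operator on the Hilbert space of the past. Let $\phi$ be any state on the $C^\ast$-algebra of the free Brownian motion, and let $X$ be the process in the GNS representation of $\phi$. No independence is assumed, and $\phi$ need not be normal. Let $h$ be the density of its normal part. We show (Theorem~\ref{Thm:Girsanov}) that there is a decomposition
\[
X(t) = B(t) + \int_0^t K_s \,ds, \qquad \int_0^\infty \hs{K_s}^2 \,ds < \infty,
\]
with $K$ adapted and $B$ a free Brownian motion for the new state and its filtration, if and only if $\tau[\log h] > -\infty$. The decomposition is unique, and
\[
\frac{1}{2} \int_0^\infty \hs{K_t}^2 \,dt = - \tau[\log h].
\]
For normal $\phi$, the right-hand side is the relative entropy $D(\tau \Vert \phi)$. Thus the two states appear in the order opposite to the one in F{\"o}llmer's formula.

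In the other direction, one may add an arbitrary adapted drift of finite energy to a free Brownian motion. The resulting state always has a faithful normal part, but it need not be continuous in the original $C^\ast$-norm. We show (Theorem~\ref{Thm:Entropy}) that in the natural filtration of the perturbed process,
\[
- \tau[\log h] = \frac{1}{2} \int_0^\infty \Bigl( \hs{K_t}^2 - \hs{z_t K_t z_t}^2 \Bigr) \,dt,
\]
where $z_t$ is the projection onto the singular part of the past. The singular block of the drift is also the exact obstruction to faithfulness of the state on the $C^\ast$-algebra (Theorem~\ref{Thm:Faithful}). This explains the finite lifetime found in \cite{Ans}.

The entropy formulas have predecessors in spectral theory. Reversed relative entropy occurs in Szeg\H{o}'s theorem and in the Killip--Simon sum rule \cite{KS,GNR}. Closest to our setting is the work of Austin \cite{Aus} on positive definite functions on free groups. He expresses an entropy built from generalized Verblunsky coefficients as the logarithm of a Fuglede--Kadison determinant, plus a term which vanishes exactly for tempered functions. Compact perturbations of the regular representation and mixtures of a state with the trace both appear in his arguments. Those results are in discrete settings, and the proofs in \cite{GNR,Aus} use large deviations for random matrices. Our proof starts from a variational formula of the type introduced by Kosaki \cite{Kos}, and treats it as a linear filtering problem.

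Section~\ref{Section:Prelim} collects background material. In Section~\ref{Section:Drift} we define free Brownian motions with drift and characterize them. Section~\ref{Section:Entropy} contains the proof of the entropy formula. In Section~\ref{Section:Girsanov} we deduce the Girsanov theorem, a Bou{\'e}--Dupuis formula for the Fuglede--Kadison determinant, and a Novikov condition with a sharp constant. Section~\ref{Section:Cstar} deals with faithfulness.

\section{Preliminaries}
\label{Section:Prelim}

\subsection{The Fock space.}

Inner products are linear in the second argument. A \emph{step function} is a real linear combination of indicators of bounded intervals $[s,t) \subset \mf{R}_+$. Let $\mc{F}$ be the full Fock space of $L^2(\mf{R}_+)$, with vacuum vector $1$ and left creation operators $\ell(f)$. Put $S(f) = \ell(f) + \ell(f)^\ast$, $S(I) = S(\chf{I})$ and $S(t) = S([0,t))$. The same abbreviations will be used for other processes.

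For $0 \leq t \leq \infty$, let $\mc{P}_t$ be the unital algebra generated by all $S(f)$, where $f$ is a step function supported in $[0,t)$. Let $\mc{M}_t$ be its weak closure, and $\mc{F}_t$ the Fock space of $L^2[0,t)$. We omit the index $t = \infty$. The norm closure $\mc{A}$ of $\mc{P}$ is separable, $\mc{M}$ is a factor, and the vacuum state $\tau$ is a faithful trace on it \cite{VDN}.

The map $a \mapsto a 1$ identifies $L^2(\mc{M}_t, \tau)$ with $\mc{F}_t$, and $\mc{P}$ with the algebraic Fock space of step functions. The conditional expectation $E_t$ onto $\mc{M}_t$ is then the projection onto $\mc{F}_t$, and it maps $\mc{P}$ to $\mc{P}_t$. The operator corresponding to a tensor is its Wick product
\begin{equation}
\label{Wick}
W(g_1 \otimes \ldots \otimes g_n) = \sum_{k=0}^n \ell(g_1) \ldots \ell(g_k) \ell(g_{k+1})^\ast \ldots \ell(g_n)^\ast,
\end{equation}
which satisfies
\begin{equation}
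\label{Recursion}
W(f \otimes g \otimes w) = S(f) W(g \otimes w) - \ip{f}{g} W(w).
\end{equation}
In particular, $\mc{P}$ is the tensor algebra of the complexified space of step functions. So any real-linear map $X$ from step functions to bounded self-adjoint operators extends to a unital $\ast$-representation of $\mc{P}$, which we write as $p \mapsto p(X)$.

Put $\mc{F}^t = \mf{C} 1 \oplus \bigl( \mc{F} \otimes L^2[t,\infty) \bigr)$, so that $\mc{F} = \mc{F}^t \otimes \mc{F}_t$. For $w \in \mc{F}^t \cap \mc{P}$ and $\xi \in \mc{F}_t$, formula~\eqref{Wick} gives $W(w) \xi = w \otimes \xi$. Therefore
\begin{equation}
\label{Conditional}
E_t[W(w)^\ast W(w')] = \ip{w}{w'}, \qquad w, w' \in \mc{F}^t \cap \mc{P}.
\end{equation}

We will use the free It{\^o} rule \cite{BS} in the following form. If $a \in \mc{P}_s$ and $I_1, \ldots, I_N \subset [s,\infty)$ are disjoint intervals of length $\delta$, then
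\begin{equation}
\label{Ito}
\Bigl\Vert \sum_{i=1}^N S(I_i) \, a \, S(I_i) - N \delta \, \tau[a] \Bigr\Vert \leq (1 + 2 \sqrt{N}) \, \delta \norm{a}.
\end{equation}
Indeed, for $\ell_i = \ell(\chf{I_i})$ we have $\ell_i^\ast a \ell_i = \delta \tau[a]$, $\norm{\sum \ell_i a \ell_i^\ast} \leq \delta \norm{a}$, and $\norm{\sum \ell_i a \ell_i}^2 \leq N \delta^2 \norm{a}^2$.

\subsection{Lebesgue decomposition.}
\label{Subsec:Lebesgue}

Fix $t \leq \infty$ and a representation $a \mapsto a(X)$ of $\mc{P}_t$ by bounded operators on a Hilbert space $H$. A vector $\eta$ is \emph{$\tau$-bounded} if $\norm{a(X) \eta} \leq C \norm{a}_2$ for all $a \in \mc{P}_t$. In this case there is a bounded operator $V_\eta : H \rightarrow \mc{F}_t$ with
\[
\ip{a}{V_\eta \xi} = \ip{a(X) \eta}{\xi}, \qquad V_\eta \, a(X) = a V_\eta.
\]
The $\tau$-bounded vectors form a subspace invariant under the commutant and, since $\tau$ is a trace, under $\mc{P}_t(X)$. Its closure is the \emph{regular part} of $H$. The orthogonal complement is the \emph{singular part}, and the projection $Z$ onto it is central in $\mc{P}_t(X)''$. By polar decomposition of the operators $V_\eta$, the regular part is the largest subrepresentation contained in a multiple of $\mc{F}_t$. Equivalently, it is the largest one which extends to a normal representation of $\mc{M}_t$.

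Let $\Omega \in H$ be a unit vector and $\phi[a] = \ip{\Omega}{a(X) \Omega}$. Let $Q$ be the projection onto the closure of $\mc{P}_t(X) \Omega$, and put $z = ZQ$. Define $h \in L^1(\mc{M}_t)_+$ by
\[
\tau[h a] = \ip{\Omega}{a(X) (1 - Z) \Omega},
\]
and let $e$ be its support. The map $a(X) (1-Z) \Omega \mapsto a h^{1/2}$ identifies $(Q - z) H$ with $\mc{F}_t e$. Right multiplication by $h$ on this space is an injective positive self-adjoint operator $\Lambda$. For $\lambda > 0$, put
\[
A(\lambda) = \Lambda (\Lambda + \lambda)^{-1} (Q - z) + z.
\]
Then $A(\lambda)$ is differentiable in norm. It converges strongly to $Q$ as $\lambda \rightarrow 0$, and to $z$ as $\lambda \rightarrow \infty$.

\begin{Lemma}
\label{Lemma:Graph}
In the representation $X \oplus S$ on $H \oplus \mc{F}_t$, let $G$ be the projection onto the cyclic subspace of $\Omega \oplus \sqrt{\lambda} \, 1$, and let $\eta = (1 - G)(\Omega \oplus 0)$.
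\begin{enumerate}
\item[(a)] $\eta$ is $\tau$-bounded, and $\norm{\eta}^2 = \tau[\lambda h (\lambda + h)^{-1}]$.
\item[(b)] The compressions of $G$ and $V_\eta^\ast V_\eta$ to $H$ are $A(\lambda)$ and $-\lambda^2 A'(\lambda)$, respectively.
\item[(c)] The range of $(Q \oplus 1) - G$ is regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
The singular projection $Z \oplus 0$ commutes with $G$. So the range of $G$ is the sum of $zH$ and the cyclic subspace of $(h^{1/2}, \sqrt{\lambda})$ in $\mc{F}_t e \oplus \mc{F}_t$. This proves (c). Put $\kappa = h^{1/2} (h + \lambda)^{-1/2}$ and $\sigma = \lambda^{1/2} (h + \lambda)^{-1/2}$. Since $\mc{P}_t (h + \lambda)^{1/2}$ is dense in $\mc{F}_t$, the second summand is the range of the isometry $\xi \mapsto (\xi \kappa, \xi \sigma)$. Hence $G(\xi, 0) = (\xi \kappa^2, \xi \kappa \sigma)$ for $\xi \in \mc{F}_t e$, and
\[
\eta = (h^{1/2} \sigma^2, - h^{1/2} \kappa \sigma).
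\]
Both components are bounded operators, and $\norm{\eta}^2 = \tau[h \sigma^2]$. Finally, $V_\eta (\xi, 0) = \xi h^{1/2} \sigma^2$ for $\xi \in \mc{F}_t e$, while $V_\eta$ vanishes on the rest of $H$. It remains to note that $h \sigma^4 = \lambda^2 h (h + \lambda)^{-2}$.
\end{proof}

\subsection{Relative entropy.}

In the same setting, define
\[
D_t(\phi) = - \tau[\log h] \in [0, \infty].
\]
This equals $-\log \Delta(h)$, where $\Delta(a) = \exp \tau[\log \abs{a}]$ is the Fuglede--Kadison determinant. For normal $\phi$ it is the relative entropy $D(\tau \Vert \phi)$ on $\mc{M}_t$, and we use this name in general. Put
\[
m_t(\lambda) = \inf_{a \in \mc{P}_t} \Bigl( \phi[(1-a)^\ast (1-a)] + \lambda \tau[a^\ast a] \Bigr) = \norm{\eta}^2.
\]
Taking $a$ to be a scalar shows that $m_t(\lambda) \leq m_0(\lambda) = \lambda/(1 + \lambda)$. The following is a form of Kosaki's formula \cite{Kos}.

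\begin{Cor}
\label{Cor:Kosaki}
We have
\[
D_t(\phi) = \int_0^\infty \bigl( m_0(\lambda) - m_t(\lambda) \bigr) \frac{d\lambda}{\lambda^2}.
\]
Consequently $D_t(\phi) \leq \liminf D_t(\phi_n)$ if $\phi_n \rightarrow \phi$ pointwise on $\mc{P}_t$. For a state on $\mc{P}$, $D_t(\phi)$ increases to $D(\phi) = D_\infty(\phi)$ as $t \rightarrow \infty$.
\end{Cor}

\begin{proof}
Integrate the identity
\[
- \log x = \int_0^\infty \left( \frac{\lambda}{1 + \lambda} - \frac{\lambda x}{x + \lambda} \right) \frac{d\lambda}{\lambda^2}
\]
against the distribution of $h$. Fubini's theorem applies separately to $x \leq 1$ and $x > 1$, and $\tau[\log_+ h] < \infty$. The other statements follow from Fatou's lemma and monotone convergence.
\end{proof}

\section{Free Brownian motions with drift}
\label{Section:Drift}

\subsection{Algebraic framework}

\begin{Defn}
A \emph{filtration} on a separable Hilbert space $H$ is an increasing family of projections $(P_t)_{t \geq 0}$. We write $H_t = P_t H$. A \emph{process} is a real-linear map $X$ from step functions to self-adjoint operators on $H$, such that $\norm{X(f)} \leq C \norm{f}_2$, and $X(f)$ commutes with $P_t$ whenever $f$ is supported in $[0,t)$.

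A process $B$ is a \emph{free Brownian motion} for $(P_t)$ if for all $p \in \mc{P}$ and $t \geq 0$,
\begin{equation}
\label{Markov}
P_t \, p(B) P_t = (E_t p)(B) P_t.
\end{equation}
\end{Defn}

The standard example is $S$ on $\mc{F}$, with $H_t = \mc{F}_t$. For a unit vector $\Omega \in H_0$, equation~\eqref{Markov} gives $\ip{\Omega}{p(B) \Omega} = \tau[p]$. So in this vector state, $B$ is a free Brownian motion in the usual sense: its increments are free and semicircular. We will repeatedly use the fact that a filtration is strongly continuous outside a countable set of times.

\begin{Defn}
A \emph{drift} is a measurable family $K = (K_t)$ of Hilbert--Schmidt operators, defined up to a null set of times, such that $K_t = K_t^\ast = P_t K_t P_t$ and the \emph{energy} $\frac{1}{2} \int_0^\infty \hs{K_t}^2 \,dt$ is finite. It defines a process $K(f) = \int f(t) K_t \,dt$.
\end{Defn}

If two processes $X$ and $B$ differ by a drift, then
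\begin{equation}
\label{Agree}
a(X) = a(B) \quad \text{on } H_t^\perp, \qquad a \in \mc{P}_t.
\end{equation}

\begin{Remark}[Two-state free Brownian motions]
\label{Remark:Two-state}
Let $\Pi_j$ be the projection of $\mc{F}$ onto tensors of length $j$. Take $K_t = -\alpha \Pi_0$ for $t < T$, $K_t = 0$ otherwise, and $X = S + K$. Then $\set{X(t) + \alpha t : t \leq T}$ is the process constructed in Section~4 of \cite{Ans}.
\end{Remark}

\begin{Lemma}
\label{Lemma:Future}
Let $B$ be a free Brownian motion, and $N_t$ the closed span of $\mc{P}(B) H_t$. The map $w \otimes \xi \mapsto W(w)(B) \xi$ identifies $\mc{F}^t \otimes H_t$ isometrically with $N_t$. For $\xi \in H_t$, $a \in \mc{P}$, and step functions $f, g$ with $g$ supported in $[t,\infty)$,
\begin{equation}
\label{Action}
\begin{split}
B(g) \xi & = 1 \otimes g \otimes \xi, \\
B(f) (a \otimes g \otimes \xi) & = (S(f) a) \otimes g \otimes \xi + \tau[a] \ip{f}{g} \xi.
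\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
The map is isometric by \eqref{Conditional} and \eqref{Markov}. Formula~\eqref{Action} follows from the identity $S(f) (a \otimes g) = (S(f) a) \otimes g + \tau[a] \ip{f}{g} 1$. Together with the invariance of $H_t$ under $\mc{P}_t(B)$, it shows that the range is invariant under $\mc{P}(B)$.
\end{proof}

Next we prove a L{\'e}vy characterization. For tracial states, compare \cite{BCG}.

\begin{Prop}
\label{Prop:Levy}
Let $X$ be a process and $K$ a drift. Then $X - K$ is a free Brownian motion if and only if for all $I = [s,t)$ and $a \in \mc{P}_s$,
\begin{equation}
\label{L1}
P_s X(I) P_s = P_s K(I) P_s
\end{equation}
and, in norm,
\begin{equation}
\label{L2}
\lim_{N \rightarrow \infty} \sum_{i=1}^N P_s X(I_i) \, a(X) X(I_i) P_s = \tau[a] \abs{I} P_s.
\end{equation}
Here $I_1, \ldots, I_N$ is the subdivision of $I$ into consecutive intervals of equal length.
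\end{Prop}

\begin{proof}
Put $B = X - K$. Condition~\eqref{L1} is clearly necessary, so assume that it holds. Let $t_j$ be the left endpoint of $I_j$. Then $B(I_j) H_s \perp H_{t_j}$, while $a(B) B(I_i) H_s \subset H_{t_j}$ for $i < j$. Using also \eqref{Agree}, we get
\[
P_s B(I) \, a(B) B(I) P_s = \sum_{i=1}^N P_s B(I_i) \, a(X) B(I_i) P_s.
\]
Replacing each $B(I_i)$ with $X(I_i)$ changes the sum by $O(N^{-1/2} \int_I \norm{K_u} du)$. So \eqref{L2} is equivalent to
\begin{equation}
\label{Bracket}
P_s B(I) \, a(B) B(I) P_s = \tau[a] \abs{I} P_s,
\end{equation}
which is a particular case of \eqref{Markov}.

Conversely, assume \eqref{Bracket}, and let $p = W(f_1 \otimes \ldots \otimes f_n)$. Let $J = [u, u + \delta)$ be an interval on which all $f_k$ are constant. Then $E_{u + \delta} p - E_u p$ is a sum of fewer than $2^n$ Wick products, in which $r \geq 1$ of the letters are multiples of $\chf{J}$ and the others are supported in $[0,u)$. The terms with $r = 1$ and $r = 2$ have the form
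\[
a S(J) b \quad \text{and} \quad a \bigl( S(J) b S(J) - \delta \tau[b] \bigr) c, \qquad a, b, c \in \mc{P}_u.
\]
They vanish when evaluated at $B$ and compressed to $H_u$. By \eqref{Recursion}, the terms with $r \geq 3$ evaluated at $B$ have norm $O(\delta^{3/2})$, uniformly in $u$. Now choose $T > t$ with $p \in \mc{P}_T$, compress to $H_t$, and sum over finer and finer partitions of $[t,T)$. This gives \eqref{Markov}.
\end{proof}

As in classical filtering theory \cite{FKK}, we may therefore pass to a smaller filtration.

\begin{Cor}
\label{Cor:Innovation}
Suppose that $X - K$ is a free Brownian motion for $(P_t)$. Let $(Q_t)$ be a filtration such that $Q_t \leq P_t$ and $Q_t$ commutes with $\mc{P}_t(X)$. Put $K'_t = Q_t K_t Q_t$. Then $X - K'$ is a free Brownian motion for $(Q_t)$.
\end{Cor}

\begin{proof}
Compress \eqref{L1} and \eqref{L2} by $Q_s$.
\end{proof}

\subsection{Analytic framework}

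\begin{Defn}
A process $X$ is \emph{tempered} if $\norm{p(X)} \leq \norm{p}$ for all $p \in \mc{P}$, that is, if it defines a representation of $\mc{A}$.
\end{Defn}

\begin{Lemma}
\label{Lemma:Tempered}
Let $B$ be a free Brownian motion. If $\norm{a(B) (1 - P_s)} \leq \norm{a}$ for all $s$ and all $a \in \mc{P}_s$, then $B$ is tempered.
\end{Lemma}

\begin{proof}
Fix $p \in \mc{P}_T$. The spaces $N_t$ increase and reduce $B$. On $N_0 = \mc{F} \otimes H_0$ we have $B = S \otimes 1$, and on $N_T^\perp \subset H_T^\perp$ the hypothesis applies. So by partitioning $[0,T)$, it suffices to show that
\begin{equation}
\label{Layer}
\norm{p(B) |_{N_t \ominus N_s}} \leq \norm{p} + C_p \sqrt{t-s}, \qquad s < t.
\end{equation}
Let $\mc{P}'$ and $\mc{F}'$ be the algebra and the Fock space built from functions vanishing on $[s,t)$. Multiplying each function occurring in $p$ by $1 - \chf{[s,t)}$ gives $q \in \mc{P}'$ for which $\norm{p - q}$ and $\norm{p(B) - q(B)}$ are $O(\sqrt{t-s})$. Thus \eqref{Layer} will follow if $\mc{P}'$ acts contractively on $N_t \ominus N_s$.

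By \eqref{Markov}, $P_t N_s \subset N_s$. Hence $N_t \ominus N_s = \mc{F}^t \otimes L$, where $L = H_t \cap N_s^\perp$. We split this space according to whether a letter from $L^2[s,t)$ is present:
\[
\bigl( (\mc{F}^t \cap \mc{F}') \otimes L \bigr) \oplus \bigl( \mc{F}' \otimes L^2[s,t) \otimes \mc{F} \otimes L^2[t,\infty) \otimes L \bigr).
\]
On the second summand, $\mc{P}'$ acts on the factor $\mc{F}'$ by \eqref{Action}, and so contractively. The first summand is the closed span of $\mc{P}'(B) L$. For $q \in \mc{P}'$ we have $E_t q \in \mc{P}_s$, and $L \perp H_s$. Therefore $\abs{\ip{\xi}{q(B) \xi}} \leq \norm{q} \norm{\xi}^2$ for $\xi \in L$. It follows that for $b \in \mc{P}'$ and all $n$,
\[
\norm{(q^\ast q)^n(B) \, b(B) \xi} \leq \norm{q}^{2n} \norm{b} \norm{\xi}.
\]
By the spectral theorem, $q(B)$ has norm at most $\norm{q}$ on the first summand as well.
\end{proof}

\section{The entropy formula}
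\label{Section:Entropy}

\begin{Notation}
\label{Notation:Main}
Let $X = B + K$, where $B$ is a free Brownian motion and $K$ is a drift. Let $\Omega \in H_0$ be a unit vector, and $\phi[p] = \ip{\Omega}{p(X) \Omega}$. Applying Section~\ref{Subsec:Lebesgue} to the representation of $\mc{P}_t$ on $H_t$ given by $X$, we obtain $Z_t$, $Q_t$, $z_t$, $h_t$ and $A_t(\lambda)$. Operators on $H_t$ are extended by zero to $H$.
\end{Notation}

The projections $Q_t$ clearly increase. So do $Z_t$, and hence $z_t$. Indeed, if $s < t$ and $\eta \in H_t$ is $\tau$-bounded for $\mc{P}_t$, then $P_s \eta$ is $\tau$-bounded for $\mc{P}_s$, so that $\eta \perp Z_s H$.

\begin{Thm}
\label{Thm:Entropy}
For every $T \leq \infty$,
\[
D_T(\phi) = \frac{1}{2} \int_0^T \Bigl( \hs{Q_t K_t Q_t}^2 - \hs{z_t K_t z_t}^2 \Bigr) \,dt.
\]
\end{Thm}

By Corollary~\ref{Cor:Kosaki}, the entropy is computed from distances between a fixed vector and growing cyclic subspaces. The main step is to find the rate at which such a distance decreases.

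\begin{Lemma}
\label{Lemma:Filter}
Let $v, \zeta \in H_0$, let $G_t$ be the projection onto the closure of $\mc{P}_t(X) v$, and let $\eta_t = (1 - G_t) \zeta$. Fix $u$ such that $\eta_u$ is $\tau$-bounded for $\mc{P}_u$. Put $V = V_{\eta_u}$ and
\[
\rho(\delta) = \frac{\norm{\eta_u}^2 - \norm{\eta_{u + \delta}}^2}{\delta}.
\]
\begin{enumerate}
\item[(a)] If $u$ is a Lebesgue point of $K$, then $\liminf_{\delta \downarrow 0} \rho(\delta) \geq \hs{V K_u G_u}^2$.
\item[(b)] Suppose that $K_t = K_u = P_u K_u P_u$ for all $t$ in a right neighborhood of $u$. Let $R$ be the projection onto the $\mc{P}_u$-regular part of $(P_u - G_u) H$. Then $\limsup_{\delta \downarrow 0} \rho(\delta) \leq \hs{V K_u (P_u - R)}^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $I = [u, u + \delta)$, and use the identification of Lemma~\ref{Lemma:Future} at time $u$. By \eqref{Agree} and \eqref{Action},
\begin{equation}
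\label{Increment}
a(X) X(I) \xi = a \otimes \chf{I} \otimes \xi + a(X) K(I) \xi, \qquad a \in \mc{P}_u, \ \xi \in H_u.
\end{equation}

For part (a), take orthonormal $\xi_1, \ldots, \xi_n \in G_u H$ and $a_1, \ldots, a_n \in \mc{P}_u$. The vector $w = \sum a_j^\ast(X) X(I) \xi_j$ lies in $G_{u + \delta} H$, so $\norm{\eta_{u + \delta}} \leq \norm{\eta_u - w}$. By \eqref{Increment},
\[
\ip{\eta_u}{w} = \delta \sum_j \ip{a_j}{V K_u \xi_j} + o(\delta), \qquad
\norm{w}^2 = \delta \sum_j \norm{a_j}_2^2 + o(\delta).
\]
Hence $\liminf \rho(\delta) \geq \sum_j \bigl( 2 \, \mathrm{Re} \ip{a_j}{V K_u \xi_j} - \norm{a_j}_2^2 \bigr)$. Let $a_j \rightarrow V K_u \xi_j$ in $\mc{F}_u$, and take the supremum over orthonormal families.

For part (b), we construct vectors orthogonal to $G_{u + \delta} H$. Take $\delta$ so small that $K$ is constant on $I$. Let $\set{e_i}$ be an orthonormal basis of $H_u$. For any $\tau$-bounded $\eta \in (P_u - G_u) H$, put
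\[
\eta' = \eta - \sum_i (V_\eta K_u e_i)^\ast \otimes \chf{I} \otimes e_i,
\]
where $\ast$ is the isometric involution of $L^2(\mc{M}_u)$. Note that $\norm{\eta' - \eta} = \sqrt{\delta} \hs{V_\eta K_u}$. We claim that $G_{u + \delta} \eta' = 0$.

Let $\mc{D}$ be the linear span of $H_u$ and all $a \otimes g \otimes \xi$, where $a \in \mc{P}_{u + \delta}$, $\xi \in H_u$, and $g$ is a step function supported in $I$. Define a linear map $U : \mc{D} \rightarrow \mc{F}$ by
\[
U \xi = V_\eta \xi, \qquad
U (a \otimes g \otimes \xi) = a \otimes g \otimes V_\eta \xi - \Bigl( \int g \Bigr) \, a V_\eta K_u \xi.
\]
If $f$ is supported in $[0, u + \delta)$, then $X(f)$ preserves $\mc{D}$ and $U X(f) = S(f) U$. To see this, first consider $\xi \in H_u$. For $f$ supported in $[0,u)$, this is the intertwining property of $V_\eta$. For $f$ supported in $I$,
\[
U X(f) \xi = U \Bigl( 1 \otimes f \otimes \xi + \Bigl( \int f \Bigr) K_u \xi \Bigr) = f \otimes V_\eta \xi = S(f) U \xi.
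\]
Next, $K(f) = K(f) P_u$ annihilates $a \otimes g \otimes \xi$. So by \eqref{Action}, applied to $B$ and to $S$, both $U X(f)$ and $S(f) U$ map this vector to
\[
(S(f) a) \otimes g \otimes V_\eta \xi + \tau[a] \ip{f}{g} V_\eta \xi - \Bigl( \int g \Bigr) S(f) a V_\eta K_u \xi.
\]
Moreover, $\ip{\eta'}{w} = \ip{1}{U w}$ for $w \in \mc{D}$. Indeed, both sides equal $\ip{\eta}{\xi}$ for $w = \xi$, and $- (\int g) \ip{a^\ast}{V_\eta K_u \xi}$ for $w = a \otimes g \otimes \xi$. Therefore
\[
\ip{\eta'}{p(X) v} = \ip{1}{p V_\eta v}, \qquad p \in \mc{P}_{u + \delta}.
\]
But $V_\eta v = 0$ because $\eta \perp G_u H$, and the claim follows.

Now take $\tau$-bounded $\xi_1, \ldots, \xi_n \in RH$ and $a_1, \ldots, a_n \in \mc{P}_u$. By the claim,
\[
w = \eta_u' + \sum_j a_j(X) X(I) \xi_j'
\]
is orthogonal to $G_{u + \delta} H$. Hence $\delta \rho(\delta) = \norm{G_{u + \delta} \eta_u}^2 \leq \norm{\eta_u - w}^2$. Since $\norm{X(I)}$ and $\norm{\xi_j' - \xi_j}$ are $O(\sqrt{\delta})$, equation~\eqref{Increment} gives $a_j(X) X(I) \xi_j' = a_j \otimes \chf{I} \otimes \xi_j + O(\delta)$. Thus
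\[
\limsup_{\delta \downarrow 0} \rho(\delta) \leq \Bigl\Vert \sum_i (V K_u e_i)^\ast \otimes e_i - \sum_j a_j \otimes \xi_j \Bigr\Vert^2.
\]
The sums $\sum a_j \otimes \xi_j$ are dense in $\mc{F}_u \otimes RH$, so the infimum of the right-hand side is $\hs{V K_u (P_u - R)}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Entropy}]
By Corollary~\ref{Cor:Kosaki}, we may assume that $T < \infty$. On $H \oplus \mc{F}$, the process $X \oplus S$ is a free Brownian motion plus the drift $K \oplus 0$. We apply Lemma~\ref{Lemma:Filter} to it, with $v = \Omega \oplus \sqrt{\lambda} \, 1$ and $\zeta = \Omega \oplus 0$. By Lemma~\ref{Lemma:Graph}, every $\eta_u$ is $\tau$-bounded, and $\norm{\eta_u}^2 = m_u(\lambda)$.

For $C = 0$ or $C = P_u - Q_u$, put
\[
r_u^C(\lambda) = - \Tr \bigl[ K_u A_u'(\lambda) K_u (A_u(\lambda) + C) \bigr]
= - \frac{1}{2} \frac{d}{d\lambda} \Tr \Bigl[ \bigl( K_u (A_u(\lambda) + C) \bigr)^2 \Bigr].
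\]
Then $0 \leq r_u^C(\lambda) \leq \lambda^{-1} \hs{K_u}^2$. These functions are jointly measurable, since $A_u(\lambda)$ is smooth in $\lambda$ and, by Lemma~\ref{Lemma:Graph}(b), increasing in $u$. From the limits of $A_u(\lambda)$ at zero and infinity,
\begin{equation}
\label{Integral}
\begin{split}
2 \int_0^\infty r_u^C(\lambda) \,d\lambda
& = \hs{(Q_u + C) K_u (Q_u + C)}^2 \\
& \quad - \hs{(z_u + C) K_u (z_u + C)}^2.
\end{split}
\end{equation}

By Lemma~\ref{Lemma:Graph}(b), the lower bound in Lemma~\ref{Lemma:Filter}(a) is $\lambda^2 r_u^0(\lambda)$. Since $m_u(\lambda)$ decreases in $u$, it follows that
\[
m_0(\lambda) - m_T(\lambda) \geq \lambda^2 \int_0^T r_u^0(\lambda) \,du.
\]
Corollary~\ref{Cor:Kosaki} and \eqref{Integral} now give the inequality $\geq$ in the theorem.

For the opposite inequality, we first show that for $s < t$,
\begin{equation}
\label{Upper}
D_t(\phi) \leq D_s(\phi) + \frac{1}{2} \int_s^t \Bigl( \hs{K_u}^2 - \hs{Z_s K_u Z_s}^2 \Bigr) \,du.
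\end{equation}
Suppose that $K$ is \emph{simple} on $[s,t)$: for some finite partition, it is constant on each $[t_i, t_{i+1})$, with value supported on $H_{t_i}$. Then Lemma~\ref{Lemma:Filter}(b) applies at every $u \in [s,t)$. By parts (b) and (c) of Lemma~\ref{Lemma:Graph}, its upper bound is at most $\lambda^2 r_u^C(\lambda)$ with $C = P_u - Q_u$. This is bounded in $u$, so $m_u(\lambda)$ is right continuous. It is also left continuous, as one sees by truncating the step functions in its definition. A continuous function with bounded right Dini derivatives is Lipschitz, and therefore
\[
m_s(\lambda) - m_t(\lambda) \leq \lambda^2 \int_s^t r_u^{P_u - Q_u}(\lambda) \,du.
\]
Since $z_u + P_u - Q_u \geq Z_u \geq Z_s$, inequality~\eqref{Upper} follows from \eqref{Integral}.

For general $K$, divide $[s,t)$ into $n$ equal intervals. On each of them replace $K$ with its average over the preceding one, and on the first with zero. Leave $K$ unchanged outside $[s,t)$. The resulting drifts $K^n$ are simple on $[s,t)$ and converge to $K$ in $L^2$. So the states of $B + K^n$ converge to $\phi$ pointwise on $\mc{P}$. All these processes have the same $D_s$ and $Z_s$. Lower semicontinuity of $D_t$ now proves \eqref{Upper} for $K$.

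Sum \eqref{Upper} over a partition of $[0,T)$, starting from $D_0 = 0$, and let the mesh tend to zero. Since $Z_s \uparrow Z_u$ as $s \uparrow u$ for almost every $u$, dominated convergence gives
\[
D_T(\phi) \leq \frac{1}{2} \int_0^T \Bigl( \hs{K_u}^2 - \hs{Z_u K_u Z_u}^2 \Bigr) \,du.
\]
By Corollary~\ref{Cor:Innovation}, we may apply this estimate with the filtration $(Q_t)$ in place of $(P_t)$. This does not change $\phi$, and replaces $K_u$ with $Q_u K_u Q_u$ and $Z_u$ with $z_u$. The theorem follows.
\end{proof}

\begin{Cor}
\label{Cor:Summand}
For any drift, $\phi \geq \tau[h \, \cdot \,]$ on $\mc{P}$, where $h = h_\infty$ is injective and
\[
\Delta(h) \geq \exp \left( - \frac{1}{2} \int_0^\infty \hs{K_t}^2 \,dt \right).
\]
The map $X(f) \mapsto S(f)$ extends to a normal $\ast$-homomorphism of $W^\ast(X)$ onto $\mc{M}$.
\end{Cor}

\begin{proof}
The estimate is immediate from the theorem, and implies that $h$ is injective. So the regular part of $H$ is non-zero. Its projection is central, and the corresponding summand of $W^\ast(X)$ is the image of a normal representation of the factor $\mc{M}$.
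\end{proof}

\section{Change of state}
\label{Section:Girsanov}

Let $\phi$ be a state on $\mc{A}$, with GNS representation $(H, \pi, \Omega)$. Put $X(f) = \pi(S(f))$, and let $P_t$ be the projection onto the closure of $\mc{P}_t(X) \Omega$. If $\phi = \tau[h \, \cdot \,]$ is normal, then $D_t(\phi) = - \tau[\log E_t h]$.

\begin{Thm}
\label{Thm:Girsanov}
There is a drift $K$ such that $B = X - K$ is a free Brownian motion if and only if $D(\phi) < \infty$. In that case,
\begin{enumerate}
\item[(a)] $K$ is unique.
\item[(b)] $z_t K_t z_t = 0$ for almost every $t$, and for every $T \leq \infty$,
\[
\frac{1}{2} \int_0^T \hs{K_t}^2 \,dt = D_T(\phi).
\]
\item[(c)] $p \mapsto p(B)$ extends to an isomorphism of $\mc{A}$ onto $C^\ast(B)$, which carries $\tau$ to the vector state of $\Omega$.
\end{enumerate}
\end{Thm}

We begin by expressing the energy directly in terms of the state. Define
\[
\mc{E}(\phi) = \sup \ \frac{1}{2} \sum_{i=0}^{n-1} \frac{\hs{P_{t_i} X([t_i, t_{i+1})) P_{t_i}}^2}{t_{i+1} - t_i} \in [0, \infty],
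\]
where the supremum is over all $0 = t_0 < t_1 < \ldots < t_n$.

\begin{Lemma}
\label{Lemma:Energy}
$\mc{E}$ is weak$^\ast$ lower semicontinuous. A drift $K$ for which $X - K$ is a free Brownian motion exists if and only if $\mc{E}(\phi) < \infty$. It is then unique, and its energy is $\mc{E}(\phi)$.
\end{Lemma}

\begin{proof}
Testing against operators of finite rank gives
\[
\hs{P_s X(I) P_s}^2 = \sup \Bigl( 2 \, \mathrm{Re} \sum_k \phi[a_k^\ast S(I) b_k] - \sum_{k,l} \phi[a_k^\ast a_l] \, \phi[b_l^\ast b_k] \Bigr),
\]
where $a_k, b_k$ range over finite families in $\mc{P}_s$. This proves semicontinuity.

Since $X$ is tempered, \eqref{L2} holds by \eqref{Ito}. So by Proposition~\ref{Prop:Levy}, the required drifts are exactly the solutions of \eqref{L1}. That equation determines $P_s K_u P_s$ for almost every $u > s$. Letting $s \uparrow u$ through the rationals shows that it determines $K$. By the Cauchy--Schwarz inequality, any solution has energy at least $\mc{E}(\phi)$.

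Suppose that $\mc{E}(\phi) < \infty$. On each dyadic interval $I = [s, s + 2^{-n})$, put $K^n_u = 2^n P_s X(I) P_s$. These drifts have energy at most $\mc{E}(\phi)$, so they have a weak limit point $K$, which is a drift with the same bound. Equation~\eqref{L1} holds for $K$ when the endpoints of $I$ are dyadic. For any other $I = [s,t)$, approximate it from inside by such intervals and compress by $P_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Girsanov}]
Here $Q_t = P_t$. By Lemma~\ref{Lemma:Energy} and Theorem~\ref{Thm:Entropy}, $D(\phi) \leq \mc{E}(\phi)$. We show that equality holds.

First let $\phi = \tau[h \, \cdot \,]$, where $h \in \mc{M}$ and $h \geq \varepsilon > 0$. For $I = [s,t)$ and $a, b \in \mc{P}_s$, the vector $a^\ast S(I) b = a^\ast \otimes \chf{I} \otimes b$ lies in $\mc{F}_t \ominus \mc{F}_s$. By Bessel's inequality, the form $(a,b) \mapsto \tau[h a^\ast S(I) b]$ on $\mc{F}_s$ has Hilbert--Schmidt norm at most $\abs{I}^{1/2} \norm{E_t h - E_s h}_2$. Since $\norm{a}_2 \leq \varepsilon^{-1/2} \norm{a(X) \Omega}$,
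\[
\hs{P_s X(I) P_s}^2 \leq \varepsilon^{-2} \abs{I} \norm{E_t h - E_s h}_2^2.
\]
Thus $\mc{E}(\phi) \leq \norm{h}_2^2 / (2 \varepsilon^2)$, and the drift exists. As $\phi$ is normal, $z_t = 0$. So Theorem~\ref{Thm:Entropy} gives $\mc{E}(\phi) = D(\phi)$.

Now let $\phi$ be any state with $D(\phi) < \infty$, and write $\phi = \tau[h \, \cdot \,] + \omega$, where $\omega \geq 0$ is its singular part. By the Hahn--Banach theorem, states with densities in $\mc{M}$ are weak$^\ast$ dense among all states on $\mc{A}$. So there are $g_n \in \mc{M}_+$ with $\tau[g_n \, \cdot \,] \rightarrow \omega$. Put
\[
k_n = \min(h, n) + g_n + \frac{1}{n}, \qquad \phi_n = \frac{\tau[k_n \, \cdot \,]}{\tau[k_n]}.
\]
Then $\tau[k_n] \rightarrow 1$ and $\phi_n \rightarrow \phi$. By the first case and the operator monotonicity of the logarithm,
\[
\mc{E}(\phi_n) = D(\phi_n) \leq \log \tau[k_n] - \tau[\log \min(h,n)] \longrightarrow D(\phi).
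\]
Hence $\mc{E}(\phi) \leq D(\phi)$.

The existence criterion and part (a) now follow from Lemma~\ref{Lemma:Energy}. Comparing $\mc{E}(\phi) = D(\phi)$ with Theorem~\ref{Thm:Entropy} gives part (b). Finally, $B$ is tempered by \eqref{Agree} and Lemma~\ref{Lemma:Tempered}. The resulting representation of $\mc{A}$ is injective, because $\Omega$ induces the faithful state $\tau$.
\end{proof}

\begin{Remark}[The drift in terms of the density]
Suppose that $\phi$ in the theorem has a density $h \in L^2(\mc{M})$. By \cite{BS}, $h = 1 + \int U_t \sharp \,dS(t)$ for an adapted square-integrable biprocess $U$. The It{\^o} isometry and \eqref{L1} give
\[
\ip{a(X) \Omega}{K_t \, b(X) \Omega} = \ip{U_t}{a^\ast \otimes b}
\]
for $a, b \in \mc{P}_s$ and almost every $t > s$. Since $a(X) \Omega$ is identified with $a h_t^{1/2}$, the drift is obtained by dividing each of the two legs of $U_t$ by $h_t^{1/2}$. The classical drift is $U_t / h_t$.
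\end{Remark}

As an application, we obtain an analog of the variational formula of Bou{\'e} and Dupuis \cite{BD}.

\begin{Cor}
For every $p \in \mc{P}$,
\[
\log \Delta(p) = \inf \left( \log \norm{p(B + K) \Omega} + \frac{1}{4} \int_0^\infty \hs{K_t}^2 \,dt \right).
\]
The infimum is over all filtered Hilbert spaces, free Brownian motions $B$, drifts $K$, and unit vectors $\Omega \in H_0$.
\end{Cor}

\begin{proof}
Jensen's inequality and the multiplicativity of $\Delta$, applied to truncations of $h$, give $\phi[p^\ast p] \geq \tau[p h p^\ast] \geq \Delta(h) \Delta(p)^2$. So by Corollary~\ref{Cor:Summand}, the infimum is at least $\log \Delta(p)$. Conversely, let $\phi$ be the state with density proportional to $(p^\ast p + \varepsilon)^{-1}$. Then $\log \phi[p^\ast p] + D(\phi) \leq \tau[\log (p^\ast p + \varepsilon)]$. Apply Theorem~\ref{Thm:Girsanov} and let $\varepsilon \rightarrow 0$.
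\end{proof}

The next result plays the role of Novikov's condition. It guarantees that a drift on the Fock space leads to a state equivalent to the trace.

\begin{Prop}
\label{Prop:Novikov}
Let $K$ be a drift on $\mc{F}$, and $X = S + K$. Suppose that
\[
\nu = \sum_{j,k \geq 0} \left( (j+1)(k+1) \int_0^\infty \hs{\Pi_j K_t \Pi_k}^2 \,dt \right)^{1/2} < 1.
\]
Then $p \mapsto p(X)$ extends to an isomorphism of $\mc{M}$ onto $W^\ast(X)$. The vacuum state is faithful on $W^\ast(X)$, and its density satisfies $\norm{h}_2 \leq (1 - \nu)^{-1}$. The constant $1$ in the hypothesis cannot be increased.
\end{Prop}

\begin{proof}
We have
\[
W(g_1 \otimes \ldots \otimes g_n)(X) = \sum_{r \geq 0} \ \sum_{i(1) < \ldots < i(r)} W(w_0) K(g_{i(1)}) W(w_1) \ldots K(g_{i(r)}) W(w_r),
\]
where $w_0, \ldots, w_r$ are the possibly empty words left after removing the selected letters. Indeed, both sides satisfy \eqref{Recursion} with $X(f)$ in place of $S(f)$, and agree for $n \leq 1$.

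Let $\xi \in \Pi_m \mc{F}$. Apply $\ip{\xi}{\cdot \, \xi}$ to this identity, and expand each $K$ as $\sum \Pi_j K \Pi_k$. By \eqref{Wick}, $\Pi_k W(w) \Pi_j$ vanishes unless $w$ has length $j + k - 2l$ with $0 \leq l \leq \min(j,k)$. In that case a single term of \eqref{Wick} survives. So there are at most $\sqrt{(j+1)(k+1)}$ choices of $l$ for each such factor.

Fix $r$ and all the indices $j, k, l$. The corresponding term is the integral of $g_1 \otimes \ldots \otimes g_n$ against a kernel. This kernel is obtained from $\bar{\xi}$, the kernels of the $r$ blocks $\Pi_j K \Pi_k$, and $\xi$, by contracting $l$ variables between each pair of neighbors. By the Cauchy--Schwarz inequality, its $L^2$-norm is at most the product of their $L^2$-norms. Summing over all choices,
\[
\abs{\ip{\xi}{p(X) \xi}} \leq (m+1) \norm{\xi}^2 \norm{p}_2 \sum_{r \geq 0} \nu^r, \qquad p \in \mc{P}.
\]
So this vector functional has a density in $L^2(\mc{M})$, and $\xi$ is regular. Such vectors are total, hence the representation extends normally to the factor $\mc{M}$. The case $\xi = 1$ gives the bound on $h$, and the state is faithful by Corollary~\ref{Cor:Summand}.

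For the drift in Remark~\ref{Remark:Two-state}, $\nu = \abs{\alpha} \sqrt{T}$. It is shown in \cite{Ans} that the vacuum state of this process is not faithful when $\alpha^2 T > 1$.
\end{proof}

\section{Faithfulness in the $C^\ast$-algebra setting}
\label{Section:Cstar}

We return to Notation~\ref{Notation:Main}. Recall that $Z_t$ is the projection onto the singular part of the whole space $H_t$.

\begin{Thm}
\label{Thm:Faithful}
Let $X = B + K$, where $B$ is a tempered free Brownian motion, for example $S$. Put $K'_t = Z_t K_t Z_t$. Then $X - K'$ is tempered, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is faithful on $C^\ast(X)$.
\item[(b)] $C^\ast(X)$ contains no non-zero compact operator.
\item[(c)] $X$ is tempered.
\item[(d)] $Z_t K_t Z_t = 0$ for almost every $t$.
\end{enumerate}
In this case $p \mapsto p(X)$ extends to an isomorphism of $\mc{A}$ onto $C^\ast(X)$. If $Q_t = P_t$ for all $t$, these conditions hold if and only if the energy of $K$ equals $D(\phi)$.
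\end{Thm}

\begin{proof}
By Corollary~\ref{Cor:Innovation}, $X - K'$ is a free Brownian motion for the filtration $(Z_t)$. For $a \in \mc{P}_s$, we have $a(X - K') = a(X)$ on
\[
(1 - Z_s) H = (P_s - Z_s) H \oplus H_s^\perp.
\]
The first summand is regular, and on the second $a(X) = a(B)$. So Lemma~\ref{Lemma:Tempered} shows that $X - K'$ is tempered. In particular, (d) implies (c).

Assume (c), and let $\xi \in Z_s H$ be a unit vector. The vector $(\xi \oplus 1)/\sqrt{2} \in H \oplus \mc{F}$ defines a state $\omega \geq \tau/2$ on $\mc{A}$, so $D(\omega) \leq \log 2$. Let $K^\omega$ be the drift given by Theorem~\ref{Thm:Girsanov}, acting on the cyclic subspace of this vector. The projection $Z_s \oplus 0$ is central for the action of $\mc{P}_s$ on $H_s \oplus \mc{F}_s$. Hence $\xi \oplus 0$ belongs to the singular part of the GNS space of $\omega$ at time $s$, and so at all later times. For $I \subset [s,\infty)$, two applications of \eqref{L1} and Theorem~\ref{Thm:Girsanov}(b) give
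\[
\ip{\xi}{K(I) \xi} = \ip{\xi}{X(I) \xi} = \ip{\xi \oplus 0}{K^\omega(I) (\xi \oplus 0)} = 0.
\]
Thus $Z_s K_t Z_s = 0$ for almost every $t > s$. Letting $s \uparrow t$ through the rationals proves (d).

If (c) holds, then $\phi$ is a faithful state on $\mc{A}$ by Corollary~\ref{Cor:Summand}. This gives both the isomorphism and (a). If (b) holds, the norm on $C^\ast(X)$ equals the essential norm. Since $p(X) - p(B)$ is compact, (c) follows.

It remains to show that (a) implies (b). Suppose that (a) holds and (b) fails. Then $C^\ast(X)$ contains a non-zero projection $q$ of finite rank. The injective map $c \mapsto c \Omega$ sends $q C^\ast(X)$ into $qH$. So $q C^\ast(X)$ and its adjoint are finite-dimensional, and $C^\ast(X) q H$ spans a non-zero finite-dimensional invariant subspace $L$. The functions $f_n = \chf{[n, n+1)}$ tend to zero weakly, so $X(f_n)|_L \rightarrow 0$. Also $\norm{K(f_n)} \rightarrow 0$, and therefore $B(f_n)|_L \rightarrow 0$. But by \eqref{Ito}, $\frac{1}{N} \sum_{n=1}^N B(f_n)^2 \rightarrow 1$ in norm. This is a contradiction.

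The last statement follows from (d) and Theorem~\ref{Thm:Entropy}.
\end{proof}

\begin{Remark}[The lifetime of a two-state free Brownian motion]
Consider the process of Remark~\ref{Remark:Two-state}, and for $t \leq T$ put $\beta = \alpha^2 t$. By \cite{Ans}, $\tau[p] = \phi[p \, (1 + \beta + \alpha S(t))]$ for $p \in \mc{P}_t$. Taking regular parts, we find that $h_t = (1 + \beta + \alpha S(t))^{-1}$. Integration against the semicircle law gives $\tau[h_t] = \min(1, 1/\beta)$. Therefore, for $0 < t < T$,
\[
\hs{Z_t K_t Z_t} = \abs{\alpha} \norm{Z_t \Omega}^2 = \abs{\alpha} \max \left( 1 - \frac{1}{\beta}, 0 \right).
\]
So $1/\alpha^2$ is the time at which the drift begins to act inside the singular part. Theorem~\ref{Thm:Entropy} gives
\[
D_t(\phi) =
\begin{cases}
\beta/2, & \beta \leq 1, \\
\log \beta + 1/(2 \beta), & \beta > 1,
\end{cases}
\]
in agreement with a direct computation of $\tau[\log(1 + \beta + \alpha S(t))]$.
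\end{Remark}

\end{document}
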